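\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\zcl}{\mathrm{zcl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\RP}{\mathrm{P}}
\newcommand{\n}{\overline{n}}
\newcommand{\ppn}{\RP_{\overline{n}}}
\newcommand{\spn}{S_{\overline{n}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Motion planning in projective product spaces]{The exact topological complexity of projective product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Topological complexity, projective product spaces, Euclidean immersions, stable Euler class, equivariant motion planning.}
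\subjclass[2020]{55M30, 57R42, 55R70.}

\begin{document}

\begin{abstract}
We express the topological complexity (TC) of every projective product space in terms of that of a real projective space. If $n_1\le\cdots\le n_r$ are positive integers, $e$ of which are even, then the quotient of $S^{n_1}\times\cdots\times S^{n_r}$ by the diagonal antipodal action has reduced TC equal to $r-1+\max\{\TC(\RP^{n_1}),e\}$. This replaces the upper bounds of Gonz\'alez, Grant, Torres-Giese and Xicot\'encatl, and of Fi\c{s}ekci and Vandembroucq, by an equality. The latter bound turns out to be sharp only when $n_2,\ldots,n_r$ are all odd. Our lower bounds come from stable Euler classes and from a telescoping argument with differential forms. The matching motion planner is built on a finite polyhedral model. We also list the projective product spaces with at least two sphere factors whose TC is not smaller than their dimension.
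\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}\label{intro}

Farber, Tabachnikov and Yuzvinsky~\cite{FTY} identified the topological complexity of the real projective space $\RP^n$ with its Euclidean immersion dimension, apart from three exceptions:
\begin{equation}\label{fty}
\TC(\RP^n)=\begin{cases}n,&n=1,3,7;\\ \imm(\RP^n),&\text{otherwise.}\end{cases}
\end{equation}
What should replace~(\ref{fty}) for Davis' projective product spaces~\cite{Davis}? These are the manifolds
$$
\ppn=(S^{n_1}\times\cdots\times S^{n_r})/(x\sim-x),\qquad \n=(n_1,\ldots,n_r),\quad 1\le n_1\le\cdots\le n_r.
$$
The question was taken up by Gonz\'alez, Grant, Torres-Giese and Xicot\'encatl. Writing $k$ for the number of even entries among $n_2,\ldots,n_r$, their main result~\cite[Theorem~3.8]{GGTX} is
\begin{equation}\label{ggtx}
\TC(\ppn)<(\TC(\RP^{n_1})+1)(r+k).
\end{equation}
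Fi\c{s}ekci and Vandembroucq~\cite[Theorem~1.3]{FV} sharpened this to
\begin{equation}\label{fv}
\TC(\ppn)\le\TC(\RP^{n_1})+r-1+k,
\end{equation}
which is the best general upper bound we know of. Bounds for wider classes of fibre bundles appear in~\cite{ADS,DS}. From below, \cite{GGTX} gives the estimates $\TC(\RP^{n_1})$ and $\zcl(\RP^{n_1})+r-1$, where $\zcl$ is the mod~2 zero-divisors cup-length. The upper and lower estimates meet when $k=0$ and $\TC(\RP^{n_1})=\zcl(\RP^{n_1})$~\cite[Corollary~1.4]{FV}.

This paper closes the gap for every $\n$. Theorem~\ref{main} states that
\begin{equation}\label{formula}
\TC(\ppn)=r-1+\max\{\TC(\RP^{n_1}),\,e\},
\end{equation}
where $e$ is the number of even entries among \emph{all} of $n_1,\ldots,n_r$. Thus the contributions of the projective space and of the even spheres, which are added in~(\ref{fv}), compete with each other. The only quantity in~(\ref{formula}) that is not explicit is the one in~(\ref{fty}), and this is unavoidable, as the case $r=1$ shows. Even that quantity drops out once $e\ge2n_1-1$.

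\medskip
We now fix conventions and collect the background used later. Topological complexity~\cite{Farber} is taken in its reduced form: $\TC(X)$ is the least $L$ such that $X\times X$ is covered by $L+1$ open sets over each of which the endpoint map $X^{[0,1]}\to X\times X$ has a continuous section. Throughout,
$$
n=n_1,\qquad m=\TC(\RP^{n})\ge1,\qquad \spn=S^{n_1}\times\cdots\times S^{n_r},
$$
and $e$ is as in~(\ref{formula}). Projection onto the first sphere induces $p\colon\ppn\to\RP^n$. The standard inclusions $S^n\subseteq S^{n_i}$ induce a section $j\colon\RP^n\to\ppn$, $j[x]=[x,\ldots,x]$. If $\xi$ is the Hopf line bundle over $\RP^n$, then $p$ exhibits $\ppn$ as the fibre product of the sphere bundles
\begin{equation}\label{fibreproduct}
S((n_i+1)\xi)=S^n\times_{\Z_2}S^{n_i}\longrightarrow\RP^n,\qquad 2\le i\le r.
\end{equation}

Put $B=\RP^n\times\RP^n$, let $\xi'$ and $\xi''$ be the pullbacks of $\xi$ under the two projections, and let $\eta=\xi'\otimes\xi''$. By~\cite[Theorem~6.1]{FTY} (see also~\cite[Theorem~3.3]{GGTX}), $m$ is the least $L$ for which the Whitney sum $(L+1)\eta$ has a nowhere zero section. In particular,
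\begin{equation}\label{nosection}
\text{every section of $m\eta$ over $B$ has a zero.}
\end{equation}

\section{Immersion dimension}\label{secimm}

The number $m$ enters the proof of~(\ref{formula}) through two statements about $\RP^n$, one for the upper bound and one for the lower bound.

\subsection{Biequivariant maps}
The first statement is a familiar reformulation of~(\ref{fty}). It says that~(\ref{nosection}) fails once the diagonal is removed from $B$.

\begin{lemma}\label{gmap}
There is a continuous map
$$
g\colon\{(x,y)\in S^n\times S^n\mid y\ne\pm x\}\longrightarrow\R^m\setminus\{0\}
$$
with $g(-x,y)=g(x,-y)=-g(x,y)$.
\end{lemma}

\begin{proof}
For $n=1,3,7$ we have $m=n$. Regard $S^n$ as the unit complex numbers, quaternions or octonions, and let $g(x,y)$ be the imaginary part of $\overline{x}y$. For other $n$, (\ref{fty}) provides an immersion $f\colon S^n\to\R^m$ with $f(-x)=f(x)$. Then $df_{-x}=-df_x$ on $x^\perp$, and $g(x,y)=df_x(y-\langle x,y\rangle x)$ has the required properties.
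\end{proof}

\subsection{Stable Euler classes}
The second statement is that~(\ref{nosection}) holds for a stable reason. For a real vector bundle $\zeta$ over a finite complex, let $S^\zeta$ be its fibrewise one-point compactification, with base point $\infty$ in each fibre. We need only the vanishing criterion for the stable cohomotopy Euler class $\gamma(\zeta)$, so we take it as a definition. The general theory, including Lemma~\ref{euler}, can be found in~\cite[Part~II, \S4]{CJ}.

\begin{definition}\label{defeuler}
We write $\gamma(\zeta)=0$ if, for some vector bundle $\theta$, the inclusion $S^\theta\hookrightarrow S^{\zeta\oplus\theta}$ is fibrewise pointed null-homotopic.
\end{definition}

\begin{lemma}\label{euler}
Let $\zeta$ be a vector bundle of rank $d\geq1$ over a finite complex $X$, with $\gamma(\zeta)=0$. Then $w_d(\zeta)=0$. If moreover $\dim X\le2d-3$, then $\zeta$ has a nowhere zero section.
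\end{lemma}

\begin{proof}
The inclusion in Definition~\ref{defeuler} pulls the mod~2 Thom class of $\zeta\oplus\theta$ back to $w_d(\zeta)$ times that of $\theta$. This gives the first assertion.

A null-homotopy of the inclusion is a section of the bundle whose fibre over $b$ consists of the paths, in the space of pointed maps $S^{\theta_b}\to S^{\zeta_b\oplus\theta_b}$, from the inclusion to the constant map. The sphere bundle $S(\zeta)$ maps to this bundle: a unit vector is sent to the path that translates the inclusion to infinity in that direction. On fibres this is, up to homotopy, the suspension map $S^{d-1}\to\Omega^{s+1}S^{d+s}$, where $s$ is the rank of $\theta$. That map is $(2d-3)$-connected by Freudenthal's theorem. So, if $\dim X\le 2d-3$, the section lifts up to homotopy to $S(\zeta)$.
\end{proof}

\begin{proposition}\label{stable}
For every $n\ge1$, $\gamma(m\eta)\ne0$.
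\end{proposition}

\begin{proof}
If $m\ge n+2$, then $\dim B=2n\le2m-3$, and the claim follows from~(\ref{nosection}) and Lemma~\ref{euler}.

Suppose $m\le n+1$. It is enough to see that $w_m(m\eta)=(w'+w'')^m$ is non-zero in
$$
H^*(B;\Z_2)=\Z_2[w',w'']/\bigl((w')^{n+1},(w'')^{n+1}\bigr).
$$
This is clear unless $m=n+1$ and $n+1$ is a power of~2. In that case $n$ is odd and, by~(\ref{fty}), $n\ne1,3,7$ and $\RP^n$ immerses in $\R^{n+1}$. Since $\RP^n$ is orientable, the normal line bundle is trivial, so $\RP^n$ is stably parallelizable. By Adams' calculation of $KO(\RP^n)$~\cite{Adams}, this happens only for $n=1,3,7$. So the exceptional case does not occur.
\end{proof}

\section{Topological complexity}\label{secTC}

In this section we prove the two lower bounds contained in~(\ref{formula}), state the main theorem, and discuss its consequences.

It was proposed in~\cite[Section~3]{GGTX} that zero-divisors in a generalized cohomology theory might combine the estimates $\TC(\RP^n)$ and $\zcl(\RP^n)+r-1$. Our first bound carries this out, in effect with twisted stable cohomotopy. We only consider motions that end in $j(\RP^n)$, as in Short's relative topological complexity~\cite{Short}.

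\begin{proposition}\label{lower1}
$\TC(\ppn)\ge m+r-1$.
\end{proposition}

\begin{proof}
We may assume $r\ge2$. Let $Z=\ppn\times\RP^n$ and $\pi=p\times1\colon Z\to B$. By~(\ref{fibreproduct}), $Z$ is the fibre product over $B$ of the sphere bundles $S(\zeta_i)$, where $\zeta_i=(n_i+1)\xi'$ and $2\le i\le r$. The map $j$ determines a section of each of them. So we can write $\zeta_i=\nu_i\oplus\R$ and $S(\zeta_i)=S^{\nu_i}$, with this section corresponding to $\infty$. Let $u_i\colon Z\to S^{\nu_i}$ be the projection, regarded also as a section of $\pi^*S^{\nu_i}$. Put $\nu=\nu_2\oplus\cdots\oplus\nu_r$.

Suppose that $\TC(\ppn)\le m+r-2$. Pulling back a motion planner along $1\times j$, we obtain an open cover $U_1,\ldots,U_{m+r-1}$ of $Z$ such that the maps $\mathrm{pr}_1$ and $j\circ\mathrm{pr}_2$ to $\ppn$ are homotopic on each $U_l$. This has two consequences.
\begin{enumerate}[(a)]
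\item The bundle $\pi^*\eta$ is trivial on $U_l$. Indeed, $p\circ\mathrm{pr}_1\simeq\mathrm{pr}_2$ there, so $\pi^*\xi'\cong\pi^*\xi''$.
\item Each $u_i$ is vertically homotopic on $U_l$ to the section $\infty$. Indeed, these two sections are pulled back under $\mathrm{pr}_1$ from sections of $p^*S((n_i+1)\xi)$ that agree on $j(\RP^n)$, and $\mathrm{pr}_1|_{U_l}$ deforms into $j(\RP^n)$.
\end{enumerate}
Choose a closed cover $\{F_l\}$ of $Z$ with $F_l\subseteq U_l$, and functions $Z\to[0,1]$ that are equal to $1$ on $F_l$ and supported in $U_l$. Using these functions, (a) gives a section $f$ of $\pi^*(m\eta)$ with no zero on $F_1\cup\cdots\cup F_m$. Likewise (b) gives, for $2\le i\le r$, a global section $u_i'$ that is vertically homotopic to $u_i$ and equal to $\infty$ on $F_{m+i-1}$.

The section $f\wedge u_2'\wedge\cdots\wedge u_r'$ of $\pi^*S^{m\eta\oplus\nu}$ never takes the value $0$, so it deforms radially to $\infty$. It is also vertically homotopic to $0\wedge u$, where $u=u_2\wedge\cdots\wedge u_r$. Hence the composite
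\begin{equation}\label{nullcomposite}
Z_+\stackrel{u}{\longrightarrow}S^\nu\hookrightarrow S^{m\eta\oplus\nu}
\end{equation}
is fibrewise pointed null-homotopic over $B$. Here the subscript $+$ adds a disjoint base point to each fibre, and all smash products are fibrewise.

Collapsing onto a tubular neighbourhood of the unit sphere bundle gives a map $S^{\zeta_i}\to S(\zeta_i)_+\wedge S^1$. Its composite with $S(\zeta_i)_+\wedge S^1\to S^{\nu_i}\wedge S^1$ has degree $\pm1$ on each fibre. The smash product of these collapses is a map
$$
c\colon S^{\zeta_2\oplus\cdots\oplus\zeta_r}\longrightarrow Z_+\wedge S^{r-1}
$$
such that $(u\wedge1)\circ c$ has degree $\pm1$ on each fibre. By Dold's theorem~\cite{Dold} (in its pointed form, see~\cite{CJ}), $(u\wedge1)\circ c$ is a fibrewise pointed homotopy equivalence. Thus $u\wedge1$ has a right homotopy inverse. Since~(\ref{nullcomposite}) is null-homotopic, so is the inclusion $S^{\nu}\wedge S^{r-1}\hookrightarrow S^{m\eta\oplus\nu}\wedge S^{r-1}$. This means that $\gamma(m\eta)=0$, contrary to Proposition~\ref{stable}.
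\end{proof}

The second bound is proved on the covering space $Y=\spn\times\spn$. For a sign $\sigma\in\{+,-\}$, say that an open set $U\subseteq Y$ has \emph{type $\sigma$} if the maps $(x,y)\mapsto x$ and $(x,y)\mapsto\sigma y$ from $U$ to $\spn$ are homotopic. Say that $U$ is \emph{split} if it is a disjoint union $U^+\sqcup U^-$ of open sets, possibly empty, of types $+$ and $-$. Covering $Y$ by split sets is the effective motion planning problem of B{\l}aszczyk and Kaluba~\cite{BK} for the antipodal action.

The order of the spheres plays no role in Lemma~\ref{telescope} and Proposition~\ref{lower2}. For these two results only, we renumber the spheres so that $n_1,\ldots,n_e$ are the even entries. Let $s_i',s_i''\in H^{n_i}(Y;\R)$ be the pullbacks of a generator of $H^{n_i}(S^{n_i};\R)$ from the two copies of $\spn$, and put
$$
a_i=s_i'-s_i''\quad(1\le i\le r),\qquad b_i=s_i'+s_i''\quad(1\le i\le e).
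$$
The antipodal map of $S^{n_i}$ has degree $(-1)^{n_i+1}$. So $a_i$ vanishes on every split set when $i>e$. When $i\le e$, the class $a_i$ vanishes on sets of type $+$, the class $b_i$ vanishes on sets of type $-$, and
\begin{equation}\label{squares}
a_i^2=-2s_i's_i''=-b_i^2.
\end{equation}
For $i\le e$, neither $a_i$ nor $b_i$ need vanish on a split set, so the usual cup-length argument does not apply to them. The next lemma shows that, thanks to~(\ref{squares}), only one unit is lost, however large $e$ is.

\begin{lemma}\label{telescope}
Let $e\ge1$. If $O\subseteq Y$ is a union of $2e-1$ split open sets, then $a_1^2\cdots a_e^2$ restricts to zero on $O$.
\end{lemma}

\begin{proof}
Put $M=2e-1$ and write $O=U_1\cup\cdots\cup U_M$ with $U_l=U_l^+\sqcup U_l^-$. We first rearrange the cover by the standard device of ordering the values of a partition of unity. Let $\{\rho_l\}$ be a partition of unity on $O$ subordinate to $\{U_l\}$. Let $\rho_l^\sigma$ be the continuous function equal to $\rho_l$ on $U_l^\sigma$ and to $0$ elsewhere. At each point, list the numbers $\rho_1^\sigma,\ldots,\rho_M^\sigma$ in decreasing order as $\mu_1^\sigma\ge\cdots\ge\mu_M^\sigma$, and set $\mu_t^\sigma=0$ for $t>M$. For $1\le t\le2e$, define open subsets of $O$ by
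$$
N_t^\sigma=\{\mu_t^\sigma>\mu_{t+1}^\sigma\},\qquad O_t^\sigma=\{\mu_t^\sigma-\mu_{t+1}^\sigma>1/(2M^2)\}.
$$
They have the following properties.
\begin{enumerate}[(i)]
\item The sets $O_t^\sigma$ cover $O$. Indeed, at each point there is a $\sigma$ for which $\mu_1^\sigma=\sum_{t=1}^M(\mu_t^\sigma-\mu_{t+1}^\sigma)$ is at least $1/M$.
\item The set $N_t^\sigma$ contains the closure of $O_t^\sigma$ in $O$, and has type $\sigma$. Indeed, on $N_t^\sigma$ the set of indices $l$ giving the $t$ largest values of $\rho_l^\sigma$ is well defined and locally constant. So $N_t^\sigma$ is a disjoint union of open sets, each contained in some $U_l^\sigma$.
\item If $O_s^+\cap O_t^-\ne\emptyset$, then $s+t\le2e-1$. Indeed, at a point of the intersection at least $s$ of the $\rho_l^+$ and at least $t$ of the $\rho_l^-$ are positive, while $\rho_l^+\rho_l^-=0$.
\end{enumerate}

We work with de Rham cohomology on the manifold $O$. By~(ii), we can choose closed forms $\alpha_1,\ldots,\alpha_{2e}$ and $\beta_1,\ldots,\beta_{2e}$ representing, in this order,
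$$
a_1,a_1,a_2,a_2,\ldots,a_e,a_e\qquad\text{and}\qquad b_e,b_e,b_{e-1},b_{e-1},\ldots,b_1,b_1,
$$
such that $\alpha_t=0$ on $O_t^+$ and $\beta_t=0$ on $O_t^-$. To do so, start from any representative, take a primitive on $N_t^\sigma$, multiply it by a cut-off function equal to $1$ on $O_t^\sigma$, and subtract the differential of the result. All these forms have even degree, so they commute. Put
$$
A_i=\alpha_1\cdots\alpha_{2i},\qquad B_i=\beta_1\cdots\beta_{2i},\qquad A_0=B_0=1.
$$
By~(\ref{squares}), for $1\le i\le e$ there is a form $\vartheta_i$ on $O$ with
$$
\alpha_{2i-1}\alpha_{2i}+\beta_{2e-2i+1}\beta_{2e-2i+2}=d\vartheta_i.
$$
Multiplying by $A_{i-1}B_{e-i}$ gives $A_iB_{e-i}+A_{i-1}B_{e-i+1}=d(A_{i-1}B_{e-i}\vartheta_i)$. The alternating sum of these equations telescopes to
\begin{equation}\label{sum}
A_e-(-1)^eB_e=d\Theta,\qquad\text{where}\quad\Theta=\sum_{i=1}^e(-1)^{e-i}A_{i-1}B_{e-i}\,\vartheta_i.
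\end{equation}

Let $O^\sigma=\bigcup_tO_t^\sigma$. Then $A_e=0$ on $O^+$ and $B_e=0$ on $O^-$. We claim that $\Theta=0$ on $O^+\cap O^-$. Suppose that $O_s^+\cap O_t^-$ is non-empty and fix $i$. By~(iii), either $s\le2i-2$ or $t\le2e-2i$. So $A_{i-1}$ or $B_{e-i}$ vanishes on $O_s^+\cap O_t^-$, which proves the claim.

By~(i), we can therefore define a smooth form on $O$ to be $0$ on $O^+$ and $\Theta$ on $O^-$. By~(\ref{sum}), its differential is $A_e$, which represents $a_1^2\cdots a_e^2$.
\end{proof}

\begin{proposition}\label{lower2}
$\TC(\ppn)\ge r+e-1$.
\end{proposition}

\begin{proof}
For $e=0$ this is weaker than Proposition~\ref{lower1}, so let $e\ge1$. The inverse image in $Y$ of the domain of a local motion planner for $\ppn$ is split. To see this, lift the path from $[x]$ to $[y]$ to a path starting at $x$; it ends at $\sigma y$ for a locally constant sign $\sigma$.

If $\TC(\ppn)\le r+e-2$, then $Y$ is covered by $(2e-1)+(r-e)$ split sets. By Lemma~\ref{telescope}, $a_1^2\cdots a_e^2$ vanishes on the union of the first $2e-1$ of them. The classes $a_{e+1},\ldots,a_r$ vanish on each of the other $r-e$. Lifting to relative classes and multiplying, we get $a_1^2\cdots a_e^2\,a_{e+1}\cdots a_r=0$. But by~(\ref{squares}) and the K\"unneth formula, this product is non-zero.
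\end{proof}

The larger of the two bounds is always attained. The motion planner showing this is constructed in the next section.

\begin{theorem}\label{main}
Let $\n=(n_1,\ldots,n_r)$ with $1\le n_1\le\cdots\le n_r$, and let $e$ be the number of even entries of $\n$. Then
$$
\TC(\ppn)=r-1+\max\{\TC(\RP^{n_1}),\,e\}.
$$
\end{theorem}

It was suggested in~\cite{GGTX} that $\TC(\ppn)$ should be governed mainly by $\TC(\RP^{n_1})$ and $r$. Part~(1) of the next result gives the exact range in which this is literally true.

\begin{corollary}\label{ranges}
\begin{enumerate}[\rm(1)]
\item The equality $\TC(\ppn)=\TC(\RP^{n_1})+r-1$ holds if and only if $e\le\TC(\RP^{n_1})$. In particular, it holds if $r\le2$, if $r\le n_1$, or if $n_2,\ldots,n_r$ are odd.
\item If $e\ge2n_1-1$, then $\TC(\ppn)=r+e-1$.
\item The bound~$(\ref{fv})$ is sharp if and only if $n_2,\ldots,n_r$ are all odd.
\end{enumerate}
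\end{corollary}

\begin{proof}
By~(\ref{fty}) and Whitney's immersion theorem, $n\le m\le2n-1$. This gives (1) and (2); for the case $r=2$, note that $e\le1$ when $n=1$. The right-hand side of~(\ref{fv}) exceeds $\TC(\ppn)$ by $\min\{k,\,m+k-e\}$. Now $e=k$ if $n$ is odd, while $e=k+1$ and $m\ge2$ if $n$ is even. So $m+k-e\ge1$, and the excess is zero exactly when $k=0$.
\end{proof}

A central observation of~\cite{GGTX} is that $\TC(\ppn)$ can be smaller than $\dim(\ppn)$. We can now say exactly when this happens.

\begin{corollary}\label{dimension}
Let $r\ge2$. Then $\TC(\ppn)\le\dim(\ppn)$, with equality if and only if $\n=(1,\ldots,1)$ or $\n=(2^a,2^a)$ for some $a\ge1$.
\end{corollary}

\begin{proof}
Since $\dim(\ppn)\ge r+e$, the term $r+e-1$ is always smaller than the dimension. For the other term,
$$
\dim(\ppn)-(m+r-1)=\sum_{i\ge2}(n_i-1)-(m-n),
$$
and $m-n\le n-1\le\sum_{i\ge2}(n_i-1)$. The first of these inequalities is an equality exactly when $n$ is a power of~$2$, including $n=1$. Indeed, $m=2n-1$ for such $n$ by~\cite{FTY}, and otherwise $\imm(\RP^n)\le2n-2$ by~\cite{Cohen}. The second is an equality exactly when $\n=(1,\ldots,1)$ or $\n=(n,n)$.
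\end{proof}

\begin{example}
The non-orientable $S^2$-bundle over the circle is $\RP_{(1,2)}$, and the Grassmannian of $2$-planes in $\R^4$ is $\RP_{(2,2)}$. Their topological complexities are $2$ and $4$, whereas~$(\ref{fv})$ gives the bounds $3$ and $5$. For $\n=(8,10,12,14)$, the bounds~$(\ref{ggtx})$ and~$(\ref{fv})$ are $111$ and $21$, and the true value is $18$. For $\n=(1,2,\ldots,2)$ with $r\ge2$ we get $\TC(\ppn)=2r-2$. In this last case the mod~$2$ cohomology is an exterior algebra on $r$ generators~\cite{Davis}, so $\zcl(\ppn)$ is only $r$.
\end{example}

\section{Equivariant motion planning}\label{secplanner}

Let $\widetilde{Y}$ be the quotient of $\spn\times\spn$ by $(x,y)\sim(-x,-y)$. It carries the free involution $\tau[x,y]=[x,-y]$, whose orbit space is $\ppn\times\ppn$. As in~\cite{GGTX} and~\cite{FV}, our building blocks are antipodally equivariant motion planners on the spheres, together with a choice between the two possible endpoints $\pm y$. In~\cite{FV} that choice is made everywhere by a non-singular map in the first coordinate. We use the first coordinate in this way only where every $x_i$ is nearly orthogonal to $y_i$. Elsewhere the choice is made on a polyhedron of dimension $r+e$.

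Put $c_i=1$ if $n_i$ is odd and $c_i=2$ if $n_i$ is even, so that $\sum c_i=r+e$. The sphere $S^{n_i}$ has tangent vector fields $v_{i,1},\ldots,v_{i,c_i}$ with no common zero and with $v_{i,a}(-x)=-v_{i,a}(x)$. If $n_i$ is odd, use a complex structure. If $n_i$ is even, choose orthonormal vectors $q,q'$. Let $v_{i,1}$ be the linear map that kills $q$ and is an orthogonal complex structure on $q^\perp$, and let $v_{i,2}(x)=\langle x,q\rangle(q'-\langle x,q'\rangle x)$. The following is a version of~\cite[Lemma~4.1]{GGTX}.

\begin{lemma}\label{spheres}
On each of the open subsets
$$
G_{i,0}=\{(x,y)\mid y\ne-x\},\qquad G_{i,a}=\{(x,y)\mid y\ne x,\ v_{i,a}(x)\ne0\}\quad(1\le a\le c_i)
$$
of $S^{n_i}\times S^{n_i}$, there is a continuous choice of a path from $x$ to $y$ such that the path chosen for $(-x,-y)$ is the negative of the one chosen for $(x,y)$.
\end{lemma}

\begin{proof}
On $G_{i,0}$, take the shortest arc. On $G_{i,a}$, follow the great semicircle from $x$ to $-x$ with initial direction $v_{i,a}(x)$, and then the shortest arc from $-x$ to $y$.
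\end{proof}

We now describe the polyhedron. Let
$$
C_i=D_{i,-}\cup[-1,1]\cup D_{i,+},
$$
where $D_{i,\pm}$ is a simplex with vertices numbered $0,\ldots,c_i$, attached to the interval by identifying its vertex $0$ with the endpoint $\pm1$. We subdivide the interval at $0$ and $\pm\frac12$. The simplicial complex $C_i$ has an involution that reverses the interval and exchanges the two simplices, respecting the numbering.

Define $\kappa_i\colon S^{n_i}\times S^{n_i}\to C_i$ as follows, with $t=\langle x,y\rangle$. If $|t|\le\frac12$, then $\kappa_i(x,y)=2t\in[-1,1]$. If $|t|\ge\frac12$, then $\kappa_i(x,y)$ is the point of $D_{i,\sgn t}$ whose barycentric coordinates are
$$
2-2|t|\ \text{ at the vertex }0,\qquad (2|t|-1)\frac{|v_{i,a}(x)|}{\sum_{b}|v_{i,b}(x)|}\ \text{ at the vertex }a\ge1.
$$
This map is continuous and is unchanged under $(x,y)\mapsto(-x,-y)$. It carries $(x,y)\mapsto(x,-y)$ to the involution of $C_i$.

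For a sign $\sigma$, let $V^i_{\sigma,0}$ be the complement in $C_i$ of the closed face of $D_{i,-\sigma}$ opposite to the vertex $0$. For $1\le a\le c_i$, let $V^i_{\sigma,a}$ be the set of points of $D_{i,-\sigma}$ whose $a$-th barycentric coordinate is positive. For each fixed $\sigma$, these sets form an open cover of $C_i$ by unions of open cells. The involution exchanges $V^i_{+,a}$ and $V^i_{-,a}$, and
\begin{equation}\label{inclusions}
[-1,1]\cup D_{i,\sigma}\subseteq V^i_{\sigma,0},\qquad\kappa_i^{-1}(V^i_{+,a})\subseteq G_{i,a}\quad(0\le a\le c_i).
\end{equation}

Let $K=C_1\times\cdots\times C_r$, with the product cell structure and the diagonal involution. It is a regular cell complex of dimension $r+e$, and the vertex $(0,\ldots,0)$ is its only invariant cell. The maps $\kappa_i$ combine into an equivariant map $\kappa\colon\widetilde{Y}\to K$.

A \emph{label} is a pair $\lambda=(\sigma,\mathbf{a})$, where $\sigma$ is a sign and $\mathbf{a}=(a_1,\ldots,a_r)$ is a tuple of integers with $0\le a_i\le c_i$. The set $\Lambda$ of labels has the involution that changes $\sigma$. Put
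$$
V_\lambda=\prod_iV^i_{\sigma,a_i}\subseteq K,\qquad\Lambda(z)=\{\lambda\mid z\in V_\lambda\}\quad(z\in K).
$$
By Lemma~\ref{spheres} and~(\ref{inclusions}), for each $\mathbf{a}$,
\begin{equation}\label{rules}
\begin{gathered}
\text{there is a path in $\ppn$ from $[x]$ to $[y]$}\\
\text{depending continuously on $[x,y]\in\kappa^{-1}(V_{(+,\mathbf{a})})$.}
\end{gathered}
\end{equation}

Following Schwarz~\cite{Schwarz}, we encode open covers by maps into joins. Set
$$
M=r+\max\{m,e\}.
$$
For $L\subseteq\Lambda$, let $J(L)$ be the $M$-fold join of the discrete set $L$. Its vertices are the pairs $(l,\lambda)$ with $1\le l\le M$ and $\lambda\in L$, and its simplices are the sets of vertices with distinct first entries. If $L$ is non-empty, then $J(L)$ is $(M-2)$-connected. The complex $J=J(\Lambda)$ inherits an involution from $\Lambda$.

\begin{lemma}\label{extension}
Let $X$ be a finite regular cell complex, and let $X_0$ be a subcomplex such that all cells outside $X_0$ have dimension less than $M$. Let $\{X_\lambda\}_{\lambda\in\Lambda}$ be a cover of $X$ by open sets, possibly empty, that are unions of open cells. Put $L(z)=\{\lambda\mid z\in X_\lambda\}$. Then every map $\varphi\colon X_0\to J$ with $\varphi(z)\in J(L(z))$ for all $z$ extends to a map on $X$ with the same property.

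Suppose in addition that an involution of $(X,X_0)$ permutes the cells freely and exchanges $X_{(+,\mathbf{a})}$ with $X_{(-,\mathbf{a})}$ for every $\mathbf{a}$. If $\varphi$ is equivariant, then the extension can be chosen equivariant.
\end{lemma}

\begin{proof}
On an open cell, $L(z)$ is a constant non-empty set $L$. If $z'$ lies on the boundary of the cell, then $L(z')\subseteq L$: any $X_\lambda$ containing $z'$ is open, so it meets the cell and hence contains it. We extend over the cells in order of increasing dimension. At each step the boundary of the cell is a sphere of dimension at most $M-2$ mapped into $J(L)$, so the map extends over the cell with values in $J(L)$. In the equivariant case, do this for one cell in each orbit.
\end{proof}

For $F\in\R^M\setminus\{0\}$, define the convex combination of vertices
$$
\iota(F)=\sum_{F_l\ne0}\frac{|F_l|}{|F_1|+\cdots+|F_M|}\,\bigl(l,(\sgn F_l,\mathbf{0})\bigr)\in J.
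$$
The map $\iota$ is continuous, and it carries $F\mapsto-F$ to the involution of $J$. Consider the cube $Q=[-\frac12,\frac12]^r\subseteq K$ and the subcomplex $K'=K\setminus(-\frac12,\frac12)^r$. They cover $K$ and meet in $\partial Q$. By~(\ref{inclusions}), both labels $(\pm,\mathbf{0})$ belong to $\Lambda(z)$ when $z\in Q$. Hence
\begin{equation}\label{cube}
\iota(\R^M\setminus\{0\})\subseteq J(\Lambda(z))\qquad\text{for all }z\in Q.
\end{equation}

\begin{proposition}\label{outside}
There is an equivariant map $\varphi\colon K'\to J$ such that $\varphi(z)\in J(\Lambda(z))$ for all $z\in K'$, and $\varphi(z)=\iota(z,0,\ldots,0)$ for $z\in\partial Q$.
\end{proposition}

\begin{proof}
By~(\ref{cube}), the prescribed map on $\partial Q$ has the required properties. The involution permutes the cells of $K'$ freely. If $e=0$, then $\dim K'\le r<M$, and Lemma~\ref{extension} applies directly.

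Let $e\ge1$. Now $K'$ may have cells of dimension $M$, and we deal with them first. Fix an index $h$ with $n_h$ even, and let
$$
K_\pm=\{z\in K\mid z_h\in D_{h,\pm}\}.
$$
The subcomplexes $K_+$, $K_-$ and $\partial Q$ of $K'$ are pairwise disjoint, and the involution exchanges the first two.

The complex $X=\prod_{i\ne h}C_i$ has dimension $r+e-2<M$. Cover it by the sets $X_{(+,\mathbf{a})}=\prod_{i\ne h}V^i_{+,a_i}$ for which $a_h=0$, and let $X_\lambda$ be empty for all other labels. Lemma~\ref{extension}, with $X_0=\emptyset$, gives a map $X\to J$. Define $\varphi$ on $K_+=D_{h,+}\times X$ as the projection to $X$ followed by this map. Since $D_{h,+}\subseteq V^h_{+,0}$, we have $\varphi(z)\in J(\Lambda(z))$ on $K_+$. Define $\varphi$ on $K_-$ by equivariance.

For a cell of $K'$ outside $K_+\cup K_-$, the $h$-th factor lies in $[-1,1]$, so it has dimension at most $1$, whereas $c_h=2$. Such a cell therefore has dimension at most $r+e-1<M$. The equivariant part of Lemma~\ref{extension} now extends $\varphi$ from $\partial Q\cup K_+\cup K_-$ to $K'$.
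\end{proof}

The map $\varphi$ has no equivariant extension over $Q$, because $Q$ has a fixed point and $J$ has none. So we return to $\widetilde{Y}$ and use Lemma~\ref{gmap} to fill in the missing part.

\begin{proof}[Proof of Theorem~$\ref{main}$]
By Propositions~\ref{lower1} and~\ref{lower2}, it remains to prove that $\TC(\ppn)\le M-1$.

Let $[x,y]\in\kappa^{-1}(Q)$, where $x=(x_1,\ldots,x_r)$ and $y=(y_1,\ldots,y_r)$, and write $z=\kappa[x,y]$. Then $|\langle x_1,y_1\rangle|\le\frac14$, so $g(x_1,y_1)$ is defined. It depends only on the class $[x,y]$. Put
$$
F[x,y]=\Bigl(z,\ \bigl(1-2\max_i|z_i|\bigr)\,g(x_1,y_1),\ 0\Bigr)\in\R^r\times\R^m\times\R^{M-r-m}.
$$
This vector is never zero, since its second component is $g(x_1,y_1)$ when $z=0$. It changes sign under $\tau$, and it equals $(z,0,0)$ when $z\in\partial Q$. Hence
$$
\Phi=\begin{cases}\iota\circ F&\text{on }\kappa^{-1}(Q),\\ \varphi\circ\kappa&\text{on }\kappa^{-1}(K')\end{cases}
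$$
is a continuous equivariant map $\widetilde{Y}\to J$. By~(\ref{cube}) and Proposition~\ref{outside}, it satisfies $\Phi[x,y]\in J(\Lambda(\kappa[x,y]))$ everywhere.

Let $W_{l,\lambda}\subseteq\widetilde{Y}$ be the open set where the barycentric coordinate of $\Phi$ at the vertex $(l,\lambda)$ is positive. These sets cover $\widetilde{Y}$, and $W_{l,\lambda}\subseteq\kappa^{-1}(V_\lambda)$. For fixed $l$ they are pairwise disjoint, and $\tau W_{l,(+,\mathbf{a})}=W_{l,(-,\mathbf{a})}$. Therefore
$$
W_l=\bigsqcup_{\mathbf{a}}W_{l,(+,\mathbf{a})}
$$
is disjoint from $\tau W_l$. So the double covering $\widetilde{Y}\to\ppn\times\ppn$ maps $W_l$ homeomorphically onto an open set, and by~(\ref{rules}) that open set carries a continuous motion planner. Since the sets $W_l\cup\tau W_l$ cover $\widetilde{Y}$, the images of $W_1,\ldots,W_M$ cover $\ppn\times\ppn$. Thus $\TC(\ppn)\le M-1=r-1+\max\{m,e\}$.
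\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. (2) \textbf{75} (1962), 603--632.

\bibitem{ADS} R.~S. Arora, N. Daundkar and S. Sarkar, \emph{Sectional category with respect to group actions and sequential topological complexity of fibre bundles}, arXiv:2410.00139.

\bibitem{BK} Z. B{\l}aszczyk and M. Kaluba, \emph{Effective topological complexity of spaces with symmetries}, Publ. Mat. \textbf{62} (2018), 55--74.

\bibitem{Cohen} R.~L. Cohen, \emph{The immersion conjecture for differentiable manifolds}, Ann. of Math. (2) \textbf{122} (1985), 237--328.

\bibitem{CJ} M.~C. Crabb and I.~M. James, \emph{Fibrewise Homotopy Theory}, Springer Monographs in Mathematics, Springer, London, 1998.

\bibitem{DS} N. Daundkar and S. Sarkar, \emph{LS-category and topological complexity of several families of fibre bundles}, arXiv:2302.00468.

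\bibitem{Davis} D.~M. Davis, \emph{Projective product spaces}, J. Topol. \textbf{3} (2010), 265--279.

\bibitem{Dold} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem{Farber} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem{FTY} M. Farber, S. Tabachnikov and S. Yuzvinsky, \emph{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. \textbf{2003}, no.~34, 1853--1870.

\bibitem{FV} S. Fi\c{s}ekci and L. Vandembroucq, \emph{On the LS-category and topological complexity of projective product spaces}, J. Homotopy Relat. Struct. \textbf{16} (2021), 769--780; arXiv:2012.04777.

\bibitem{GGTX} J. Gonz\'alez, M. Grant, E. Torres-Giese and M. Xicot\'encatl, \emph{Topological complexity of motion planning in projective product spaces}, Algebr. Geom. Topol. \textbf{13} (2013), 1027--1047; arXiv:1206.0271.

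\bibitem{Schwarz} A.~S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Short} R. Short, \emph{Relative topological complexity of a pair}, arXiv:1710.06201.

\end{thebibliography}

\end{document}
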